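\documentclass[fleqn,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sgn}{sign}

\title{SQ-BP: An Exact Subquadratic QUBO Formulation for Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To be solved on a quantum annealer, bin packing must be written as a Quadratic Unconstrained Binary Optimization (QUBO) problem. The QAL-BP model of Cellini, Macaluso and Lombardi does this for $n$ items with $n(n+1)$ variables, whatever the capacity $C$, but its ground states need not be optimal packings. Known exact models grow with $C$, and standard weight reduction only caps them at $O(n^4)$ variables.

We present SQ-BP, an exact formulation with $o(n^2)$ variables for every capacity. It is built in expected polynomial time, its coefficients are integers bounded by a polynomial in $n$, and its only penalty multiplier is $n+1$. The number of variables is also $O(n^{3/2}\log^2 n+n\sqrt{\log C})$. The construction is randomized and fails with probability at most $2^{-\sqrt n}$. Even then, a ground state that encodes a feasible packing is optimal. As part of the proof, we improve the Frank--Tardos weight reduction in dimension $d$ from $O(d^3)$ to $o(d^2)$ bits per weight, in deterministic polynomial time.
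\end{abstract}

\section*{Introduction}

Bin packing asks for the least number of bins of a given capacity that can hold a list of weighted items. It is a common test case for quantum optimization because it contains many inequality constraints, which annealers do not support directly. Each constraint has to become part of a quadratic energy, and each variable added for this purpose costs a logical qubit.

There are two usual ways to proceed. Slack variables give a correct model whose size depends on the capacity. Penalties applied directly to the loads avoid this dependence, but they only approximate the constraints. QAL-BP~\cite{qalbp} takes the second route and supplies closed-form multipliers, which its authors describe as heuristic.

This paper shows that correctness does not require a larger model. We construct a single QUBO with a closed-form penalty, a proof that its ground states are the optimal packings, and asymptotically fewer variables than QAL-BP for every capacity. The results are theoretical, and we report no experiments.

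\section*{Problem Formulation}

An instance of the bin packing problem (BPP) consists of an integer capacity $C$ and $n\ge4$ items with integer weights $1\le w_j\le C$. A set $S$ of items \emph{fits} if $w(S)=\sum_{j\in S}w_j\le C$. A \emph{packing} $P$ is a partition of the items into $|P|$ nonempty bins. It is \emph{feasible} if all its bins fit, and \emph{optimal} if it has the fewest bins among feasible packings.

A QUBO is a polynomial $H$ of degree at most two in $N$ binary variables. An assignment is a \emph{state}, its value is its \emph{energy}, and a minimizer is a \emph{ground state}. A formulation includes a rule for reading a packing from a state. It is \emph{exact} if its ground states encode precisely the optimal packings.

Logarithms are to base two, $x\bmod p$ lies in $[0,p)$, and
\[
b=\lceil\log(C+1)\rceil,\qquad \ell=\lceil\log(n+1)\rceil,\qquad K=\lceil\sqrt n\,\rceil,\qquad L=\lfloor n/(K+1)\rfloor\le\sqrt n .
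\]
Variable counts refer to the worst case, in which $n$ bins are available.

\section*{Related Works}

\paragraph{Slack-free formulations}
QAL-BP~\cite{qalbp} and unbalanced penalization~\cite{unbalanced} use one variable for each item--bin pair and one for each bin. In QAL-BP, an open bin of load $W$ pays a fixed cost plus $\lambda(W-C)+\rho(W-C)^2$, with $\rho>0$. The other terms vanish when each item lies in exactly one bin and that bin is open.

No choice of these multipliers makes the model exact. Take $C=18$ and weights $13,9,9,6,6,6$, an example we recall from the scheduling literature~\cite{alon}. At least three bins are needed and the heaviest item must be alone, so the optimal loads are $13,18,18$. The same three bins can be given the infeasible loads $19,15,15$. This lowers $\sum(W-C)^2$ from $25$ to $19$ and leaves the rest of the energy unchanged. Hence the optimal solution is never a ground state.

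\paragraph{Exact formulations}
The pseudo-polynomial model~\cite{lodewijks} has $O(n^2+nC)$ variables, and binary slack~\cite{lucas} lowers this to $O(n^2+nb)$. Recent work avoids slack by solving a family of QUBOs~\cite{heuvel} or by allowing terms of higher degree~\cite{mochida}. Friedl et al.~\cite{friedl} encode sorting networks as QUBOs and represent permutations with $O(n\log^2n)$ variables. Their method readily extends to the BPP: sort the pairs (bin label, weight) and add up the weights in one pass. This gives an exact model with $O(n\log n\,(b+\log n))$ variables, which we count as prior art. All three counts are at least linear in $nb$.

\paragraph{Weight reduction}
Frank and Tardos~\cite{ft} replace, in polynomial time, a vector of $d$ weights by one with $O(d^3)$-bit entries and the same signs on all $\{-1,0,1\}$-combinations. Binary slack then needs $O(n^4)$ variables. The same theorem gives the $O(n^4)$-bit kernels for Subset Sum and Knapsack~\cite{etscheid}. Equivalent weights with $O(d\log d)$ bits exist, but they are not known to be computable in polynomial time~\cite{muroga,jansen}. Improving the constructive bound is raised as an open direction in~\cite{etscheid,bentert}.

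Nederlof, van Leeuwen and van der Zwaan~\cite{nederlof} turn one inequality into a list of alternative equations by rounding at several scales. They then shorten each equation modulo a random prime, as in~\cite{harnik}. Our capacity test uses both ideas. With many bins, however, the combinations of alternatives are too numerous to list, so each bin must choose its scale inside the QUBO.

\section*{Contribution}

Our main result is the following formulation, which we call SQ-BP (\emph{Subquadratic QUBO for Bin Packing}).

\begin{theorem}\label{thm:main}
Given a BPP instance and an integer $2\le\beta\le n$, a randomized algorithm with expected running time $2^{O(\beta)}\mathrm{poly}(n,b)$ builds a QUBO with integer coefficients of magnitude $n^{O(1)}$ and
\begin{equation}\label{eq:N}
N=O\Bigl(n^{3/2}\log^2n+n\sqrt{\min\{b,\ n^2(\log\beta)/\beta\}}\Bigr)
\end{equation}
variables. Every state encodes a packing, and:
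\begin{enumerate}
\item[(i)] For every outcome of the random choices and every feasible packing $P$, the least energy of a state encoding $P$ is $|P|$.
\item[(ii)] With probability at least $1-2^{-\sqrt n}$, all states encoding infeasible packings have energy greater than $n$, and the formulation is therefore exact.
\end{enumerate}
In particular, $\beta=\lceil\log n\rceil$ gives expected polynomial time and, for every capacity,
\[
N=O\bigl(n^2\sqrt{\log\log n/\log n}\,\bigr)=o(n^2).
\]
\end{theorem}

The proof has two new parts. The first is an encoding whose size grows with $\sqrt b$ instead of $b$. The second, Theorem~\ref{thm:weights}, improves the Frank--Tardos bound so that $b=o(n^2)$ may be assumed. To our knowledge, no earlier exact formulation computable in polynomial time had even $O(n^2)$ variables for all capacities.

\section*{Methods}

\subsection*{SQ-BP: Subquadratic QUBO for Bin Packing}

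We describe feasible packings by a system of linear equations in binary variables and later penalize its residuals. Each bin proves that it fits by choosing a rounding scale and passing a test modulo a prime. A bin with at most $K$ items needs only a short prime, so its items can look up their residues and send them through a network. Larger bins need a longer prime, but there are at most $L$ of them, so each can have its own equation.

\paragraph{Building blocks}
A \emph{system} is a set of linear equations with integer coefficients in binary variables. Integer variables are written in binary, and constant terms count as coefficients. A system \emph{enforces} a relation on some of its variables if an assignment to them extends to a solution exactly when the relation holds. A vector of variables is \emph{one-hot} if its sum is required to be $1$.

The devices in the next lemma are known in other forms. Part (b) is the square-root splitting used for quadratization~\cite{anthony} and quantum table lookup~\cite{low}. Part (c) is addition with carries, as in~\cite{knop}.

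\begin{lemma}\label{lem:tools}
Systems enforcing the following relations can be built in polynomial time.
\begin{enumerate}
\item[(a)] The input--output relation of a Boolean circuit with $G$ gates of fan-in at most two, using $O(G)$ new variables and coefficients $O(1)$.
\item[(b)] The relation ``$0\le t<g$ and $r=R_t$'', for given integers $R_0,\dots,R_{g-1}\in[0,2^h)$, using $O(\sqrt{gh}+h)$ new variables and coefficients $O(g)$.
\item[(c)] An equation $\sum_{i=1}^TA_ix_i=0$ with integers $|A_i|<2^h$, using at most $2h$ new variables and coefficients $O(T^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The equation $x+y=1$ expresses negation. The equation $x+y=2u+v$, with $v$ a new variable, enforces $u=x\wedge y$. Any other gate is a combination of a bounded number of these.

(b) Put $e=\lceil\sqrt{g/h}\,\rceil$ and $f=\lceil g/e\rceil$, and pad the table with zeros to $f$ blocks of $e$ words. Take one-hot vectors $(u_i)_{0\le i<f}$ and $(v_k)_{0\le k<e}$. Require $t=\sum_i e\,i\,u_i+\sum_k k\,v_k$, and check $t<g$ by a circuit. For $0\le k<e$ and $0\le l<h$, impose
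\[
\zeta_{kl}=\sum_i \mathrm{bit}_l(R_{ei+k})\,u_i,\qquad \mathrm{bit}_l(r)=\sum_k(\zeta_{kl}\wedge v_k).
\]
The first equations are linear because the table is constant. They copy the chosen block into the new variables $\zeta_{kl}$. The second equations, with the conjunctions supplied by (a), select one word of that block. We have used $O(f+eh+\log g)$ variables, where $f\le\sqrt{gh}+1$ and $eh\le\sqrt{gh}+h$.

(c) Put $\omega=\lceil\log(T+1)\rceil$, $B=2^\omega$ and $R=\lceil h/\omega\rceil$. Write $A_i=\sum_{l=0}^{R-1}A_{il}B^l$ with integers $|A_{il}|<B$, and impose
\[
\sum_iA_{il}x_i+\kappa_l=B\kappa_{l+1}\qquad(0\le l<R).
\]
Here $\kappa_0=\kappa_R=0$, and each other carry is an integer in $[-B,B)$. The carries take $(R-1)(\omega+1)\le2h$ bits. Multiplying equation $l$ by $B^l$ and summing gives the original equation. Conversely, if the original equation holds, the numbers
\[
\kappa_l=B^{-l}\sum_i\sum_{k<l}A_{ik}B^kx_i=-\sum_i\sum_{k\ge l}A_{ik}B^{k-l}x_i
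\]
solve the new equations. The second expression shows that they are integers, and the first that $|\kappa_l|\le T<B$.
\end{proof}

\paragraph{A short capacity test}
For positive integers $\mu$ and $\varphi$, set
\begin{equation}\label{eq:par}
g=\lceil b/\mu\rceil,\qquad \sigma=\mu+\ell,\qquad h=\varphi+\sigma+\lceil\log(g(b+\sigma+1))\rceil+K+3 .
\end{equation}
At each \emph{scale} $t\in\{0,\dots,g-1\}$, round the weights up and the capacity down:
\[
w_{jt}=\lceil w_j/2^{\mu t}\rceil,\qquad C_t=\lfloor C/2^{\mu t}\rfloor,\qquad D_t(S)=C_t-\sum_{j\in S}w_{jt}.
\]
Draw a prime $p$ uniformly from $(2^{h-1},2^h)$, so that $p>2^\sigma$. We say that $S$ \emph{passes at scale $t$} if $D_t(S)\bmod p<2^\sigma$.

\begin{lemma}\label{lem:test}
Whatever $p$ is drawn, every set that fits passes at some scale. Moreover, fix a family of at most $2^\varphi$ sets that do not fit. With probability at least $1-2^{-K-1}$, none of them passes at any scale.
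\end{lemma}

\begin{proof}
Let $\Delta=C-w(S)$. Then $D_0(S)=\Delta$, and
\begin{equation}\label{eq:round}
\Delta/2^{\mu t}-(n+1)<D_t(S)\le\Delta/2^{\mu t}.
\end{equation}
Suppose that $\Delta\ge0$. Let $t\ge0$ be least with $\Delta<(n+1)2^{\mu(t+1)}$. Since $\Delta<2^b\le2^{\mu g}$, we have $t<g$. By~\eqref{eq:round}, $D_t(S)<(n+1)2^\mu\le2^\sigma$. If $t=0$, then $D_t(S)=\Delta\ge0$. If $t>0$, minimality gives $\Delta\ge(n+1)2^{\mu t}$, and so $D_t(S)>0$. In both cases $S$ passes.

Suppose now that $\Delta<0$. Then $-n2^b<D_t(S)<0$ at every scale. If $S$ passes at $t$, then $p$ divides $s-D_t(S)$ for some integer $0\le s<2^\sigma$. This difference is positive and smaller than $2^{b+\sigma+1}$, so it has at most $(b+\sigma+1)/(h-1)$ prime divisors above $2^{h-1}$.

For $x\ge20.5$, the interval $(x,2x]$ contains more than $3x/(5\ln x)$ primes~\cite{rosser}. Since $h\ge6$, there are more than $2^{h-2}/(h-1)$ choices for $p$. Thus, for fixed $(S,t,s)$, divisibility has probability at most $(b+\sigma+1)2^{2-h}$. There are at most $2^{\varphi+\sigma}g$ triples, and by~\eqref{eq:par} their probabilities sum to at most $2^{-K-1}$.
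\end{proof}

We use two versions of the test. The \emph{narrow test} has $\mu=\varphi=K\ell$. It covers all sets of at most $K$ items, of which there are at most $(n+1)^K\le2^{K\ell}$. The \emph{wide test}, whose quantities carry a bar, has $\bar\mu=\lceil\sqrt{nb}\,\rceil$ and $\bar\varphi=n$. It covers all sets.

\paragraph{The model}
Each item $j$ has an $\ell$-bit \emph{label} $a_j$. A state encodes the packing in which items share a bin exactly when their labels agree. Write $S_i=\{j:a_j=i\}$. The system has four parts, and all Boolean operations in them are enforced by Lemma~\ref{lem:tools}(a).

\medskip\noindent\emph{1. Wide bins.}
For each label $0\le i<L$, compute the bits $x_{ij}=[a_j=i]$. Introduce a one-hot vector $(\tau_{it})_{0\le t<\bar g}$, the bits $z_{ijt}=x_{ij}\wedge\tau_{it}$, and integers $0\le s_i<2^{\bar\sigma}$ and $0\le q_i<2^\ell$. Use Lemma~\ref{lem:tools}(c) to enforce
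\begin{equation}\label{eq:wide}
\sum_{j,t}(\bar w_{jt}\bmod\bar p)\,z_{ijt}+s_i=\sum_t(\bar C_t\bmod\bar p)\,\tau_{it}+\bar p\,q_i .
\end{equation}

\noindent\emph{2. Lookups.}
Each item $j$ chooses a scale $0\le t_j<g$. Lemma~\ref{lem:tools}(b), applied twice, enforces
\[
r_j=w_{jt_j}\bmod p,\qquad c_j=C_{t_j}\bmod p .
\]
The \emph{record} of the item is $(a_j,t_j,r_j,c_j)$.

\medskip\noindent\emph{3. Routing.}
For every $n$ there is an explicit network of $O(n\log n)$ switches that can realize every permutation of $n$ inputs~\cite{waksman,beauquier}. Each switch either exchanges its two inputs or leaves them in place. Send the records through this network, with a free control bit for each switch. Call the outputs $(a'_i,t'_i,r'_i,c'_i)$ for $1\le i\le n$, and require $a'_1\le\dots\le a'_n$. Each bin then occupies a run of consecutive positions.

\medskip\noindent\emph{4. Narrow bins.}
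Put $y_0=y_n=1$ and $y_i=[a'_i\ne a'_{i+1}]$ for $1\le i<n$, so that $y_1,\dots,y_n$ mark the ends of the runs. Starting from $k_0=W_0=0$, compute
\[
k_i=1+(1-y_{i-1})k_{i-1},\qquad W_i=\bigl(r'_i+(1-y_{i-1})W_{i-1}\bigr)\bmod p .
\]
At each position with $a'_i\ge L$, require
\begin{equation}\label{eq:narrow}
\begin{cases}
t'_i=t'_{i+1}&\text{if }y_i=0,\\
k_i\le K\ \text{ and }\ (c'_i-W_i)\bmod p<2^\sigma&\text{if }y_i=1.
\end{cases}
\end{equation}

\subsection*{Penalties estimation}

Write the whole system as $E_1=\dots=E_M=0$, where each $E_k$ is an affine form with integer coefficients. The SQ-BP energy is
\begin{equation}\label{eq:H}
H=\sum_{i=1}^ny_i+(n+1)\sum_{k=1}^ME_k^2 .
\end{equation}
The multiplier $n+1$ works for all weights and capacities.

\begin{proposition}\label{prop:exact}
The energy~\eqref{eq:H} has properties (i) and (ii) of Theorem~\ref{thm:main}.
\end{proposition}

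\begin{proof}
A state that violates an equation has energy at least $n+1$. A solution of the system has sorted output labels, so its energy is the number of bins it encodes. It therefore suffices to determine which packings are encoded by solutions.

(i) Let $P$ be feasible. Label its bins $0,1,\dots$ in order of nonincreasing cardinality. At most $L$ bins have more than $K$ items, so each bin with label at least $L$ has at most $K$ items.

For $i<L$, the possibly empty set $S_i$ fits. By Lemma~\ref{lem:test}, it passes the wide test at some scale $t$. Set $\tau_{it}=1$ and $s_i=\bar D_t(S_i)\bmod\bar p$. The left side of~\eqref{eq:wide} is then congruent to $\bar C_t$ modulo $\bar p$ and lies in $[0,(n+1)\bar p)$. Hence~\eqref{eq:wide} holds with some $0\le q_i\le n<2^\ell$.

Give the items of these bins $t_j=0$. For each remaining bin, choose a scale at which it passes the narrow test, and give that scale to all its items. Set the switches so that the labels are sorted. If a bin $S$ has common scale $t$ and its run ends at position $i$, then
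\begin{equation}\label{eq:end}
k_i=|S|,\qquad c'_i-W_i\equiv D_t(S)\pmod p .
\end{equation}
So~\eqref{eq:narrow} holds, and $P$ is encoded by a solution.

(ii) Consider any solution. For $i<L$, equation~\eqref{eq:wide} gives $\bar D_t(S_i)\equiv s_i\pmod{\bar p}$ at the selected scale, so $S_i$ passes the wide test. In any other bin, the first line of~\eqref{eq:narrow} forces a common scale. By~\eqref{eq:end} and the second line, that bin has at most $K$ items and passes the narrow test.

Apply Lemma~\ref{lem:test} to the wide test with all sets that do not fit, and to the narrow test with those of at most $K$ items. With probability at least $1-2^{-K}\ge1-2^{-\sqrt n}$, no set in either family passes its test. In that event, every solution encodes a feasible packing.
\end{proof}

An unlucky choice of primes cannot cause an undetected error in a ground state. By (i), the ground energy never exceeds the optimal number of bins, and a state encoding a feasible $P$ has energy at least $|P|$. So if the packing read from a ground state is feasible, which is easy to check, it is optimal.

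\subsection*{Model analysis}

\paragraph{Number of variables}
We first assume that $b=O(n^2)$, and then show how to arrange this.

\begin{proposition}\label{prop:count}
If $b=O(n^2)$, then $H$ has $O(n^{3/2}\log^2n+n\sqrt b)$ variables and coefficients of magnitude $n^{O(1)}$. It can be built in expected polynomial time.
\end{proposition}

\begin{proof}
Since $\log b=O(\ell)$, the parameters~\eqref{eq:par} satisfy
\[
h=\Theta(K\ell),\qquad gh=O(b+h),\qquad \bar h=O(n+\sqrt{nb}),\qquad n\bar g\le n+\sqrt{nb}.
\]
In Part~1, each label needs $O(n\ell)$ variables for the $x_{ij}$ and $O(n\bar g)$ for the $\tau_{it}$ and $z_{ijt}$. The coefficients of~\eqref{eq:wide} are below $2^{\bar h+\ell}$, so $s_i$, $q_i$ and the carries need $O(\bar h)$ variables. Over $L\le\sqrt n$ labels, the total is $O(n^{3/2}\ell+n\sqrt b)$.

Part~2 needs $O(\sqrt{gh}+h)=O(\sqrt b+h)$ variables per item. A record has $O(h)$ bits, so Part~3 needs $O(nh\log n)=O(n^{3/2}\log^2n)$ variables. At each position, Part~4 performs a bounded number of additions, subtractions, comparisons and selections on $O(h)$-bit numbers. These have circuits of size $O(h)$, for a total of $O(nh)$.

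The system has polynomially many equations, and by Lemma~\ref{lem:tools} its coefficients are $n^{O(1)}$. The coefficients of $H$ are therefore $n^{O(1)}$ as well. To draw $p$, sample $h$-bit integers until a polynomial-time primality test~\cite{aks} accepts. This takes $O(h)$ trials in expectation, and $\bar p$ is drawn in the same way. Everything else is deterministic.
\end{proof}

\paragraph{Independence of the capacity}
A \emph{$\gamma$-SVP algorithm} takes a basis of a rational lattice and returns a nonzero lattice vector at most $\gamma$ times as long as the shortest one. We take $\gamma$ to be a positive integer, and norms are Euclidean unless marked otherwise. For rank at most $d$, two deterministic algorithms are relevant:
\begin{itemize}
\item LLL achieves $\gamma=\lceil2^{d/2}\rceil$ in polynomial time~\cite{lll}.
\item For $2\le\beta\le d$, block reduction~\cite{schnorr,gama} with the exact solver of~\cite{mv} achieves $\gamma=\beta^{O(d/\beta)}$ in time $2^{O(\beta)}$ times a polynomial in the input length.
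\end{itemize}

\begin{theorem}\label{thm:weights}
Let $d\ge2$ and $0\ne\alpha\in\mathbb Z^d$. In deterministic time polynomial in $d$, $\log\|\alpha\|$ and $\log\gamma$, with calls to a $\gamma$-SVP algorithm in rank at most $d$, one can compute $\alpha'\in\mathbb Z^d$ such that
\[
\|\alpha'\|_\infty\le(45\gamma^2d^9)^d\qquad\text{and}\qquad \sgn(\alpha'\cdot z)=\sgn(\alpha\cdot z)\quad\text{for all }z\in\{-1,0,1\}^d .
\]
The entries of $\alpha'$ thus have at most $d^2+O(d\log d)$ bits with LLL, and $O(d^2(\log\beta)/\beta)$ bits with block size $\beta$.
\end{theorem}

The classical existence proof~\cite{muroga} takes a vertex of the polyhedron defined by all the exponentially many sign conditions. We replace these conditions by polynomially many stronger ones whose coefficients are still small. The next lemma supplies them, one order of magnitude of $\alpha\cdot z$ at a time. Its first step, discarding lattice directions that no short vector can use, is familiar from polynomial factoring~\cite{lll,hoeij}. Put $U=3\gamma d^4$.

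\begin{lemma}\label{lem:cover}
For any integer $t$, one can compute a set $Q_t$ of at most $d$ vectors in $\mathbb Z^d$ such that:
\begin{enumerate}
\item[(a)] every $q\in Q_t$ satisfies $\|q\|\le U$ and $0\le\alpha\cdot q\le2^tU$;
\item[(b)] every $z\in\{-1,0,1\}^d$ with $|\alpha\cdot z|\le2^t$ can be written as $\sum_{q\in Q_t}c_qq$ with real coefficients satisfying $\sum_q|c_q|\le1$.
\end{enumerate}
This takes at most $d$ calls to the $\gamma$-SVP algorithm and time polynomial in $d$, $\log\|\alpha\|$, $\log\gamma$ and $|t|$.
\end{lemma}

\begin{proof}
Define the injective linear map $\Phi(z)=(z,\,2^{-t}\alpha\cdot z)$ and the lattice $\Lambda=\Phi(\mathbb Z^d)$. The vectors $z$ in (b) satisfy $\|\Phi(z)\|\le\sqrt{d+1}\le d$. Put $\Gamma=\gamma d^2$.

\emph{Step 1: a subspace containing the short vectors.}
We build independent vectors $v_1,v_2,\ldots\in\Lambda$ of length at most $\Gamma$, whose Gram--Schmidt vectors $v_i^*$ have length at most $\gamma d$. Suppose that $v_1,\dots,v_i$ are given, starting from $i=0$. If $i=d$, stop. Otherwise, project $\Lambda$ onto their orthogonal complement. The image is a rational lattice, and we let $y$ be the output of the $\gamma$-SVP algorithm on it.

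If $\|y\|>\gamma d$, stop. Every nonzero projected vector is then longer than $d$, so all vectors of $\Lambda$ of length at most $d$ lie in the span of $v_1,\dots,v_i$.

If $\|y\|\le\gamma d$, lift $y$ to a vector of $\Lambda$. Subtract integer multiples of $v_i,\dots,v_1$, in that order, to obtain $v_{i+1}=y+\sum_{k\le i}m_kv_k^*$ with $|m_k|\le1/2$. Then $v_{i+1}^*=y$ and $\|v_{i+1}\|\le\gamma d(1+i/2)\le\Gamma$.

The bound $\Gamma$ keeps the encoding length of every projected lattice polynomial, so bases and lifts can be found in polynomial time by Hermite normal form~\cite{schrijver}. We end with $v_1,\dots,v_r$ whose span $V$ contains $\Phi(z)$ for each $z$ in (b). If $r=0$, take $Q_t=\emptyset$.

\emph{Step 2: a nearly orthogonal basis of $V$.}
Put $F=d^2\Gamma$, and let $f_i$ be an integer multiple of $v_i^*$ with length in $[F,2F]$. Express $f_i$ in the basis $v_1,\dots,v_r$ and round its coordinates to the nearest integers. This gives $u_i\in\Lambda\cap V$ with $\|u_i-f_i\|\le d\Gamma/2$, and hence $\|u_i\|\le3F=U$. The $f_i$ are orthogonal, so every $c\in\mathbb R^r$ satisfies
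\[
\Bigl\|\sum_ic_iu_i\Bigr\|\ \ge\ F\|c\|-\frac{d\Gamma}2\|c\|_1\ \ge\ \Bigl(\frac F{\sqrt d}-\frac{d\Gamma}2\Bigr)\|c\|_1\ \ge\ d\,\|c\|_1 .
\]
Thus the $u_i$ form a basis of $V$ in which every vector of length at most $d$ has coefficients with $\|c\|_1\le1$. Write $u_i=\Phi(q_i)$, negating $u_i$ if necessary so that $\alpha\cdot q_i\ge0$. The set $Q_t=\{q_1,\dots,q_r\}$ satisfies (b), and (a) follows from $\|u_i\|\le U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
We define a polyhedron in an unknown $\xi\in\mathbb R^d$. First, with $t_0=-\lceil\log U\rceil-1$, impose
\begin{equation}\label{eq:zero}
\xi\cdot q=0\qquad(q\in Q_{t_0}).
\end{equation}
Next, consider each $t\in\{0,\dots,\lceil\log\|\alpha\|_1\rceil\}$ for which some $q\in Q_t$ has $\alpha\cdot q>0$. Let $q^*\in Q_t$ maximize $\alpha\cdot q$, and put $k_q=\lfloor2U(\alpha\cdot q)/(\alpha\cdot q^*)\rfloor\in[0,2U]$. For this $t$, impose
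\begin{equation}\label{eq:ratio}
\xi\cdot q^*\ge1,\qquad k_q\,(\xi\cdot q^*)\le2U\,(\xi\cdot q)\le(k_q+1)\,(\xi\cdot q^*)\qquad(q\in Q_t).
\end{equation}

The vector $\xi=\alpha$ satisfies~\eqref{eq:ratio} by construction. It also satisfies~\eqref{eq:zero}, because there $\alpha\cdot q$ is an integer between $0$ and $2^{t_0}U<1$. So the polyhedron is nonempty.

Let $\xi$ be any point of it, and let $z\in\{-1,0,1\}^d$. If $\alpha\cdot z=0$, then $z$ lies in the span of $Q_{t_0}$, so $\xi\cdot z=0$. Otherwise, choose $t\ge0$ with $2^{t-1}<|\alpha\cdot z|\le2^t$, and expand $z$ as in Lemma~\ref{lem:cover}(b). Some $q\in Q_t$ must have $\alpha\cdot q>0$, so~\eqref{eq:ratio} was imposed for this $t$. For each $q\in Q_t$, the ratios $(\xi\cdot q)/(\xi\cdot q^*)$ and $(\alpha\cdot q)/(\alpha\cdot q^*)$ lie in a common interval of length $1/(2U)$. Using $\sum_q|c_q|\le1$ and $\alpha\cdot q^*\le2^tU$, we obtain
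\[
\left|\frac{\xi\cdot z}{\xi\cdot q^*}-\frac{\alpha\cdot z}{\alpha\cdot q^*}\right|\le\frac1{2U}<\frac{|\alpha\cdot z|}{\alpha\cdot q^*}.
\]
Both denominators are positive, so $\xi\cdot z$ and $\alpha\cdot z$ have the same sign.

Taking $z$ to be a unit vector shows that the polyhedron lies in one orthant. It therefore has a vertex, which linear programming finds in polynomial time~\cite{schrijver}. All coefficients in~\eqref{eq:zero} and~\eqref{eq:ratio} are integers of magnitude at most $5U^2$. By Cramer's rule, a positive multiple $\alpha'$ of the vertex is integral and satisfies
\[
\|\alpha'\|_\infty\le d!\,(5U^2)^d\le(45\gamma^2d^9)^d .
\]
Positive scaling preserves signs. The stated bit lengths follow by substituting $\gamma$ and noting that $\log d=O(d(\log\beta)/\beta)$ for $2\le\beta\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:weights} with block size $\beta$ to $\alpha=(w_1,\dots,w_n,C)$. The signs of each $w_j$ and of each $C-w(S)$ are preserved. The output is therefore a valid BPP instance in which exactly the same sets fit. Keep whichever of the two instances has the smaller capacity. Its bit length is $O(\min\{b,\,n^2(\log\beta)/\beta\})$, which is $O(n^2)$. For this instance, Proposition~\ref{prop:count} gives~\eqref{eq:N} and the bound on the coefficients, and Proposition~\ref{prop:exact} gives (i) and (ii).
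\end{proof}

\section*{Evaluation}

\paragraph{Scalability}
Table~\ref{tab} compares the formulations that can be built from the methods discussed above. SQ-BP is the only one with a subquadratic bound for all capacities. Both parts of our proof are needed for this bound. Theorem~\ref{thm:weights} with binary slack gives nearly $n^3$ variables, and our encoding with the original Frank--Tardos reduction gives $O(n^{5/2})$.

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lllll}
\toprule
Formulation & Exact & Variables & $b=\Theta(n)$ & Any capacity\\
\midrule
QAL-BP~\cite{qalbp} & no & $n(n+1)$ & $n(n+1)$ & $n(n+1)$\\
Pseudo-polynomial~\cite{lodewijks} & yes & $O(n^2+nC)$ & exponential & exponential\\
Binary slack~\cite{lucas} & yes & $O(n^2+nb)$ & $O(n^2)$ & $O(n^4)$\\
Network, after~\cite{friedl} & yes & $O(n\log n\,(b+\log n))$ & $O(n^2\log n)$ & $O(n^4\log n)$\\
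SQ-BP & yes$^\dagger$ & $O(n^{3/2}\log^2n+n\sqrt b)$ & $O(n^{3/2}\log^2n)$ & $o(n^2)$\\
\bottomrule
\end{tabular}
\caption{Numbers of logical variables. In the last column, the earlier exact models are preceded by the Frank--Tardos reduction, and SQ-BP uses $\beta=\lceil\log n\rceil$. $^\dagger$With probability at least $1-2^{-\sqrt n}$.}\label{tab}
\end{table}

The advantage over the network model begins when $b$ exceeds roughly $\sqrt n\log n$. For shorter weights, the network model has the better bound. We have not optimized the hidden constants, and we claim no saving on instances as small as those tested in~\cite{qalbp}, where $n\le10$ and $C=10$.

\paragraph{Runtime}
More classical preprocessing gives fewer variables for arbitrary capacities. For fixed $0<\delta<1$, the choice $\beta=\lceil n^\delta\rceil$ gives $N=O(n^{2-\delta/2}\sqrt{\log n})$. The choice $\beta=\lceil n/\log n\rceil$ gives $N=O(n^{3/2}\log^2n)$ in expected time $2^{o(n)}\mathrm{poly}(b)$.

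The preprocessing is also useful outside QUBO. With $\beta=\lceil\log n\rceil$, it compresses an $n$-item instance of bin packing, Subset Sum or Knapsack to $O(n^3\log\log n/\log n)$ bits in deterministic polynomial time. For Knapsack, apply Theorem~\ref{thm:weights} once to the weights and capacity, and once to the profits and target. This improves the $O(n^4)$-bit kernels of~\cite{etscheid}.

\section*{Conclusion}

SQ-BP has the two features that motivated QAL-BP: a closed-form penalty and a bound on the number of variables that does not depend on the capacity. It is also provably exact with high probability, and it lowers that bound from $n(n+1)$ to $o(n^2)$. For weights of $O(n)$ bits, $O(n^{3/2}\log^2n)$ variables suffice.

These guarantees concern logical variables and ground states. They do not predict the cost of embedding the model in hardware or the time an annealer needs to solve it. It remains open whether the random primes can be avoided, and whether polynomial time suffices to reach $O(n^{2-\varepsilon})$ variables for all capacities and some fixed $\varepsilon>0$.

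\end{document}
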